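\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Linear degree-boundedness for pivot-minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every bipartite graph $H$ on $h$ vertices, the $K_{s,s}$-subgraph-free graphs with no pivot-minor $H$ have average degree at most $2^{O(h\log^2h)}s$. This confirms a conjecture of Campbell, Davies, and Hickingbotham, and a conjecture of Du and McCarty on vertex-minors. The proof uses no matroid structure theorem.

For bipartite graphs we improve the bound to $2^{O(h)}s$, which is tight up to the constant in the exponent.
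\end{abstract}

\section{Introduction}

This paper determines how the average degree of a graph with a forbidden pivot-minor depends on its largest biclique. Pivot-minors are defined in Section~\ref{sec:pivot}. A graph is \emph{$K_{s,s}$-free} if it has no subgraph isomorphic to $K_{s,s}$. All constants implied by $O(\cdot)$ are absolute. We prove the following.

\begin{theorem}\label{main}
Let $H$ be a bipartite graph on $h\ge2$ vertices and let $s$ be a positive integer. Every $K_{s,s}$-free graph with no pivot-minor isomorphic to $H$ has average degree at most $2^{O(h\log^2h)}s$.
\end{theorem}

Campbell, Davies, and Hickingbotham~\cite{CDH} proved that the average degree is bounded by some function of $H$ and $s$, assuming the announced structure theorem of Geelen, Gerards, and Whittle for binary matroids. They also observed that $H$ has to be bipartite. A result announced by Hunter~\cite{Hunter} removes their assumption. By general theorems on degree-bounded classes~\cite{GH,HMST1}, the bound can be taken polynomial in $s$, with an exponent depending on $H$. To our knowledge this was the best bound available. A linear bound was conjectured in~\cite{CDH}, and Theorem~\ref{main} proves that conjecture without relying on either announced result.

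Every pivot-minor is a vertex-minor, and every graph is a vertex-minor of its (bipartite) $1$-subdivision. So we also obtain a conjecture of Du and McCarty~\cite{DM}.

\begin{corollary}
For every proper vertex-minor-closed class there is a constant $C$ such that, for all $s$, its $K_{s,s}$-free members have average degree at most $Cs$.
\end{corollary}

Hunter, Milojevi\'c, Sudakov, and Tomon~\cite{HMST2} showed that a degree-bounded class has a linear bound provided that its dense members contain bicliques of linear size, and this route was suggested in~\cite{CDH}. The closest known result is the theorem of Davies~\cite{Davies} that a graph with a forbidden pivot-minor has two sets of linear size that are complete or anticomplete to each other. That theorem gives no control over which outcome occurs. Our main task is to find such a pair \emph{between two prescribed sets}. Degree-boundedness alone does not provide one, as a recent construction of Tomon~\cite{Tomon} shows.

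For bipartite graphs, that is, for fundamental graphs of binary matroids, we can remove the logarithms.

\begin{theorem}\label{bip}
Let $H$ be a bipartite graph on $h\ge2$ vertices and let $s$ be a positive integer. Every $K_{s,s}$-free bipartite graph with no pivot-minor isomorphic to $H$ has average degree at most $2^{O(h)}s$.
\end{theorem}

If $H$ is a path, then the coefficient of $s$ in both theorems must be at least $2^{(h-9)/8}$ (Proposition~\ref{lower}). Thus the exponent in Theorem~\ref{bip} has the right order, and the exponent in Theorem~\ref{main} is within a factor $O(\log^2h)$ of optimal.

The proof of Theorem~\ref{main} has three steps. In Section~\ref{sec:thin}, we show that a graph of large average degree contains an induced odd subdivision of $H$ or a large, almost complete pair of sets. In Sections~\ref{sec:coh} and~\ref{sec:length}, we find induced subdivisions with controlled path lengths in sparse graphs having no large anticomplete pair across a given partition. In Section~\ref{sec:proof}, a single pivot turns the almost complete pair into such a sparse graph. Section~\ref{sec:matroid} contains the proof of Theorem~\ref{bip} and the lower bound, and Section~\ref{sec:open} lists open problems.

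\section{Pivot-minors and subdivisions}\label{sec:pivot}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. For sets $X,Y$, possibly intersecting, $e(X,Y)$ counts the adjacent pairs in $X\times Y$. From now on $H$ is a bipartite graph on $h\ge2$ vertices.

To \emph{pivot} an edge $xy$, complement the adjacency between each two of the sets $N(x)\setminus N[y]$, $N(y)\setminus N[x]$ and $N(x)\cap N(y)$, and exchange the names of $x$ and $y$. A \emph{pivot-minor} is a graph obtained by pivots and vertex deletions. Suppose that a vertex $x$ of a bipartite graph has exactly two neighbours $y,z$, and that these have no other common neighbour. Pivoting $xz$ and deleting $x,z$ then contracts the path $yxz$ to one vertex. In particular, a bipartite graph is a pivot-minor of each of its \emph{odd subdivisions}, in which every edge is replaced by a path of odd length.

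\begin{lemma}\label{cubic}
$H$ is a pivot-minor of a bipartite graph $F$ with at most $3h^2$ vertices, all of degree $1$ or $3$.
\end{lemma}

\begin{proof}
Replace each vertex of degree $d\ge1$ by a path on $2d-1$ vertices, and attach its $d$ edges to the first, third, fifth, \dots\ vertices of the path. The result is bipartite, has maximum degree at most three and at most $h^2+h$ vertices, and yields $H$ by the contractions above. Now add a leaf at every vertex of even degree.
\end{proof}

We also need to work in complements. The next lemma is a variant of one of Davies~\cite{Davies}, who treated subdivisions of cliques with lengths $1$ modulo $3$. Write $S/X$ for the Schur complement of an invertible principal submatrix $S[X]$ of a matrix $S$ over $\mathbb F_2$. If $A$ is an adjacency matrix and $xy$ is an edge, then $A/\{x,y\}$ is the adjacency matrix obtained by pivoting $xy$ and deleting $x,y$. A nonempty set $X$ with $A[X]$ invertible contains an edge. So, by the quotient formula for Schur complements, $A/X$ is always the adjacency matrix of a pivot-minor.

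\begin{lemma}\label{complement}
Let $F$ be a graph with all degrees odd. Let $F'$ be obtained by replacing every edge of $F$ by a path of length $2$ modulo $3$ and adding an isolated vertex $z$. Then $F$ is a pivot-minor of the complement of $F'$.
\end{lemma}

\begin{proof}
Let $S$ be the adjacency matrix of $F'$ plus the identity, so that the complement has adjacency matrix $S+\one\one^\top$. The interior of each path gives a tridiagonal block $T$ of $S$ whose order is $1$ modulo $3$. Solving the three-term recurrence shows that $T$ is invertible and that the first column of $T^{-1}$ is $(1,0,1,\ 1,0,1,\ \dots,\ 1)^\top$. This column begins and ends with $1$ and has odd weight. By symmetry, so does the last column.

Let $X$ consist of all interior vertices, with or without $z$, where we make the choice that gives $\one^\top S[X]^{-1}\one=0$. Delete $z$ if $z\notin X$. As all degrees in $F$ are odd,
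\[
S/X=I+\sum_{vw\in E(F)}(e_v+e_w)(e_v+e_w)^\top=A(F),\qquad \one+S[V(F),X]\,S[X]^{-1}\one=0,
\]
where $A(F)$ is the adjacency matrix of $F$. So, in the matrix $\left(\begin{smallmatrix}S&\one\\ \one^\top&1\end{smallmatrix}\right)$, eliminating $X$ and then the last index gives $A(F)$. Eliminating in the other order shows that $(S+\one\one^\top)[X]$ is invertible and that $(S+\one\one^\top)/X=A(F)$.
\end{proof}

\section{Thin graphs}\label{sec:thin}

A graph is \emph{$(\gamma,t)$-thin} if $e(X,Y)\le\gamma|X||Y|$ for all vertex sets $X,Y$ of size at least $t$. This is the $(1-\gamma,t)$-sparsity of Fox, Nenadov, and Pham~\cite{FNP}. We first show that thin graphs of large average degree contain induced odd subdivisions of $H$. Qualitatively, this follows by combining~\cite{HMST2} with Hunter's announced result~\cite{Hunter}. We give a direct proof with polynomial bounds.

\begin{lemma}\label{threads}
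Let $\ell$ be a positive integer, $k=2^{18}\ell$, $\gamma=1/(128k^2)$ and $t\ge1$. Every $(\gamma,t)$-thin graph $G$ of average degree at least $t/\gamma^2$ has an induced subgraph obtained from a bipartite graph of average degree at least $\ell$ by replacing every edge by a path of length three.
\end{lemma}

\begin{proof}
Pass to an induced subgraph of maximum average degree $D$, with $n$ vertices say. Then $t\le\gamma^2D$, the minimum degree is at least $D/2$, and we can orient $G$ so that every out-neighbourhood $N^+(v)$ has size at most $D$. Put $g=2\gamma D\ge t$ and $d=\lceil D/10\rceil$. For a set $X$ of size at most $2D$, let $X^*$ be the set of vertices with more than $g$ neighbours in $X$. Thinness gives $|X^*|<t$.

There are at least $(n/2)(D/2-t)\ge nD/5$ pairs $(a,b)$ with $\deg a\le2D$ and $b\in N(a)\setminus N(a)^*$. They form a bipartite graph on two copies of $V(G)$, which has a subgraph of minimum degree at least $d$. Hence there are nonempty sets $A,B$, possibly intersecting, and $d$-element sets $S(a)\subseteq N(a)\cap B$ for $a\in A$ and $R(b)\subseteq N(b)\cap A$ for $b\in B$, such that all vertices of $A$ have degree at most $2D$ and
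\begin{equation}\label{codeg}
|N(a)\cap N(b)|\le g\quad\text{whenever $b\in S(a)$ or $a\in R(b)$.}
\end{equation}

\emph{Stars.} For $b\in B$, let $K(b)$ consist of $R(b)^*$ and all vertices that lie in $N(c)^*$ for more than $g$ choices of $c\in R(b)$. Then $|K(b)|\le t+td/g\le g$. A \emph{star} consists of a \emph{centre} $a\in A$ and a stable set $\Lambda\subseteq S(a)$ of $k$ \emph{leaves}, with $b'\notin K(b)$ for all distinct $b,b'\in\Lambda$. In any subset of $S(a)$, the pairs that cannot both be leaves form a graph of average degree at most $3g$. Since $d/2\ge k(3g+1)$, Tur\'an's theorem shows that any subset of $S(a)$ of size at least $d/2$ contains the leaves of a star.

Take a maximal family of stars with distinct centres and disjoint sets of leaves. Let $C$ be its set of centres and $Z$ its set of leaves. Then $|Z|=k|C|>0$, and $|S(c)\cap Z|\ge d/2$ for all $c\in A\setminus C$.

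\emph{Threads.} A \emph{thread} is a sequence $(a,b,c,u)$ such that $(a,\Lambda)$ is a star of the family, $b\in\Lambda$, $c\in R(b)\setminus C$, $u\in S(c)\cap Z$, and:
\begin{enumerate}[label=(T\arabic*),nosep]
\item $c\notin N(a)\cup N(a)^*$, and $c\notin N(b')$ and $b'\notin N(c)^*$ for all $b'\in\Lambda\setminus\{b\}$;
\item $u\notin N(a)\cup N(a)^*\cup N^+(b)^*$, and $u\notin N(b')$ for all $b'\in\Lambda$;
\item $c,u\notin R(b')^*$ for all $b'\in\Lambda$.
\end{enumerate}
Every thread is an induced path. Given $b$, by \eqref{codeg} and the definition of a star, (T1) and (T3) exclude at most $3kg\le d/4$ choices of $c$. Given also an admissible $c$, by \eqref{codeg} and (T1), conditions (T2) and (T3) exclude at most $3kg\le d/4$ choices of $u$. At most $2D|C|\le d|Z|/4$ pairs $(b,c)$ have $c\in R(b)\cap C$. So there are at least $(d|Z|/2)(d/4)\ge D^2|Z|/800$ threads.

\emph{Sampling.} Put $\sigma=1/64$. Independently, select each centre with probability $q=\sigma/D$, select each vertex of $Z$ as an \emph{end} with probability $p=q/k$, and mark each thread with probability $r=k/D$. A thread $P=(a,b,c,u)$ is \emph{active} if it is marked, $a$ is a selected centre and $u$ is a selected end. Let $X$ consist of the vertices of $P$ and their out-neighbours, so $|X|\le8D$. An active $P$ \emph{survives} unless another active thread $(a',b',c',u')$ satisfies one of the conditions below. After each condition we bound its probability, given that $P$ is active.
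\begin{enumerate}[label=(E\arabic*)]
\item $a'\ne a$, and $a'$ or $b'$ lies in $X$. The probability is at most $2|X|q\le16\sigma$.
\item $u'\ne u$ and $u'\in X$. The probability is at most $|X|p\le8\sigma$.
\item $a'\ne a$, $u'\ne u$ and $c'\in X$. The probability is at most $|X|(2D)^2pqr\le\sigma$.
\item $a'\ne a$, $u'=u$ and $c'\in N(a)\cup N^+(b)\cup N[c]$. By (T2) and \eqref{codeg}, this set contains at most $4g$ neighbours of $u$. The probability is at most $4g\cdot2D\cdot qr\le\sigma$.
\item $a'=a$, $u'\ne u$, and either $b'=b$ or $c'\in N(c)\cup N(u)$. By (T3), the probability is at most $(d^2+2kgd)pr\le2\sigma$.
\item $a'=a$ and $u'=u$. By (T3), the probability is at most $kgr=\sigma$.
\end{enumerate}
The sum is less than $1/2$. So the expected number of surviving threads is at least $\sigma^2|Z|/(1600D)$. This is more than $\ell$ times $2\sigma|Z|/(kD)$, the expected number of selected centres and ends. Fix an outcome in which the number of surviving threads exceeds $\ell$ times the number of selected centres and ends.

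Consider distinct surviving threads $(a,b,c,u)$ and $(a',b',c',u')$. We use the failure of (E1)--(E6) for both of them. If $a\ne a'$ and $u\ne u'$, the threads are anticomplete by (E1)--(E3). If $a\neq a'$ and $u=u'$, then $\{a,b,c\}$ and $\{a',b',c'\}$ are anticomplete by (E1) and (E4). If $a=a'$, then $u\ne u'$ by (E6) and $b\ne b'$ by (E5). In this case $\{b,c,u\}$ and $\{b',c',u'\}$ are anticomplete by the stability of $\Lambda$, (T1), (T2), (E2) and (E5). So the union of the surviving threads is the required induced subgraph.
\end{proof}

\begin{corollary}\label{odd}
Let $\gamma=2^{-51}h^{-4}$ and $t\ge1$. Every $(\gamma,t)$-thin graph of average degree at least $t/\gamma^2$ contains an induced odd subdivision of $H$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{threads} with $\ell=16h^2$. It suffices to find an odd subdivision of $H$ as a subgraph of the resulting bipartite graph. By Mader's theorem~\cite{Mader}, average degree at least $4j$ forces a $j$-connected subgraph, so there is a $4h^2$-connected subgraph $J$. Map $V(H)$ injectively into $J$, respecting the bipartitions. For each incidence of a vertex and an edge of $H$, choose a new neighbour of the image of that vertex. After deleting the images of $V(H)$, the graph is still $10|E(H)|$-connected. Every $10m$-connected graph is $m$-linked~\cite{TW}, so we can join the chosen neighbours by disjoint paths as $H$ prescribes. The resulting paths between branch vertices join opposite sides of $J$, so they are odd.
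\end{proof}

The next lemma upgrades a weak form of thinness to the strong form needed above. It uses dependent random choice, in the spirit of~\cite{FNP,HMST1}.

\begin{lemma}\label{boost}
Let $0<\gamma,\zeta\le1/2$ and $\tau\ge2/\zeta$. A $(1-\zeta,\tau)$-thin graph with no induced copy of $H$ is $(\gamma,t)$-thin for $t=(2/(\gamma\zeta))^{10h}\tau$.
\end{lemma}

\begin{proof}
Put $\theta=\zeta/2$. Call a vertex $x$ \emph{bad} for a set $W$ if $|W\setminus N[x]|<\theta|W|$. If $|W|\ge\tau$, a bad vertex has more than $(1-\zeta)|W|$ neighbours in $W$, so fewer than $\tau$ vertices are bad for $W$.

Suppose that $|X|,|Y|\ge t$ and $e(X,Y)>\gamma|X||Y|$. Put $\beta=\gamma^h\theta^{3h}/4$, and call a tuple in $X^h$ \emph{poor} if it has fewer than $\beta|Y|$ common neighbours in $Y$. Let $U$ be the common neighbourhood in $X$ of $h$ independent uniformly random vertices of $Y$, and let $\Pi$ count the poor tuples in $U^h$. By convexity $\mathbb E|U|^h\ge\gamma^{h^2}|X|^h$, while $\mathbb E\Pi\le\beta^h|X|^h$. So for some outcome $|U|^h-\gamma^{h^2}\Pi/(2\beta^h)\ge\gamma^{h^2}|X|^h/2$. Then $|U|\ge\gamma^h|X|/2$ and $\Pi\le\theta^{3h^2}|U|^h/2$.

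Let $n_i$ count the sequences of $i$ distinct, pairwise nonadjacent vertices of $U$. Repeatedly choosing a vertex that is not bad for the set of remaining candidates gives $n_{2h}\ge\prod_{j=1}^{2h}\theta^j|U|\ge\theta^{3h^2}|U|^{2h}$. Since $n_h\le|U|^h$, some $i$ with $h<i\le2h$ has $n_i\ge\theta^{3h}|U|n_{i-1}$. Also $n_i\ge\theta^{3h^2}|U|^i$. Choose such a sequence $(x_1,\dots,x_i)$ uniformly. The probability that $(x_1,\dots,x_h)$ is poor is at most $1/2$.

Let one side of $H$ be $\{1,\dots,a\}$. For each vertex $v$ of the other side, start with the set $W_v$ of vertices of $Y$ adjacent to $x_j$ for all $j\in N_H(v)$. Then remove $N[x_j]$ from $W_v$ for the remaining $j\le a$, in increasing order. The set from which $N[x_j]$ is removed is determined by the entries other than $x_j$. So the probability that this set has size at least $\tau$ and $x_j$ is bad for it is at most $\tau n_{i-1}/n_i<1/(2h^2)$. Hence for some sequence all the final sets $W_v$ have size at least $\theta^h\beta|Y|\ge\theta^{-h}h\tau$.

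Finally, choose vertices $y_v\in W_v$ one at a time, each not bad for any later set, and remove $N[y_v]$ from the later sets. These vertices and $x_1,\dots,x_a$ induce $H$, a contradiction.
\end{proof}

\section{Coherent graphs}\label{sec:coh}

Let $G$ be a graph with a partition $(V_1,V_2)$ into two nonempty \emph{sides}, which need not be stable. Define the \emph{mass} of a set by
\[
\mu(X)=\frac{|X\cap V_1|}{|V_1|}+\frac{|X\cap V_2|}{|V_2|}.
\]
We call $G$ \emph{$\eps$-coherent} if $\mu(N[v])\le\eps$ for every vertex $v$, and there is an edge between any $X_1\subseteq V_1$ and $X_2\subseteq V_2$ of mass at least $\eps$. Unlike the notion used in~\cite{CSSS,Davies}, this allows large anticomplete pairs within a side. It implies the following:
\begin{equation}\label{expand}
\text{if $\mu(X)\ge2\eps$, then $\mu(V_i\setminus N[X])<\eps$ for some $i\in\{1,2\}$.}
\end{equation}

An \emph{$n$-network} consists of an induced matching of $n$ edges, called \emph{bars}, and a family of paths, called \emph{wires}. Each end of a bar carries two labels, called its \emph{ports}. For every two ports on different bars there is a wire between the vertices that carry them. We require that, for any pairwise disjoint pairs of ports, the corresponding wires have disjoint interiors that avoid the bars, and that these wires together with all the bars form an induced subgraph. In particular, wires have length at least two.

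\begin{theorem}\label{network}
There is a constant $c_0\in(0,1)$ such that, for every positive integer $n$, every $c_0n^{-12}$-coherent graph contains an $n$-network.
\end{theorem}

We begin with a version of the ladders of Chudnovsky, Scott, Seymour, and Spirkl~\cite{CSSS}. The additional property (L4) lets us avoid their case distinction on the masses of balls.

\begin{lemma}\label{ladder}
Let $G$ be $\eps$-coherent, let $M$ be a positive integer, put $\kappa=1/(20M)$ and $\theta=\eps^{1/4}$, and suppose that $\theta\le\kappa/(100M)$. There are pairwise disjoint sets $R$ and $A_i,B_i,C_i$, and maps $\pi_i:C_i\to B_i$, for $1\le i\le M$, such that:
\begin{enumerate}[label=\textup{(L\arabic*)},nosep]
\item $A_i$ is connected, $B_i\subseteq N(A_i)$, and $A_i$ is anticomplete to all the other sets except $B_i$;
\item $\mu(C_i)\ge\kappa/2$, and every $y\in C_i$ is adjacent to $\pi_i(y)$;
\item $R$ has mass at least $1/2$ on each side and is anticomplete to every $B_i$;
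\item $\mu(\pi_i^{-1}(N(v)))\le\theta$ for every $v$ in $R$, in any $C_j$, or in any $B_j$ with $j\ne i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build the sets in order, together with sets $V(G)=W_0\supseteq W_1\supseteq\cdots$. We maintain that $\mu(V(G)\setminus W_k)\le k\theta$ and $\mu(C_k)\le\kappa+\eps$. So $R_k=W_k\setminus(C_1\cup\dots\cup C_k)$ has mass at least $9/10$ on each side. We also maintain that $W_k$ avoids $N[A_k]$ and that $R_k$ is anticomplete to $B_k$.

Consider step $k$. Some component of $G[R_{k-1}]$ has mass at least $4\eps$. Otherwise some union of components has mass between $2\eps$ and $6\eps$, contrary to~\eqref{expand}. Let $A_k\subseteq R_{k-1}$ be a minimal connected set with $\mu(N[A_k]\cap W_{k-1})\ge4\eps$. Deleting a non-cutvertex shows that this mass is at most $5\eps$. Hence $\mu(A_k)<2\eps$ by~\eqref{expand}, and so $\mu(N(A_k)\cap W_{k-1})\ge2\eps$. By~\eqref{expand} again, we can choose a minimal set $B_k\subseteq N(A_k)\cap W_{k-1}$ such that
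\[
C_k=(N(B_k)\cap R_{k-1})\setminus N[A_k]
\]
has mass at least $\kappa$. By minimality, $\mu(C_k)\le\kappa+\eps$. Let $\pi_k$ send each vertex of $C_k$ to a neighbour in $B_k$, and put $\nu_k(X)=\mu(\pi_k^{-1}(X))$. Then
\[
\sum_v\mu(v)\,\nu_k(N(v))=\sum_{b\in B_k}\nu_k(b)\,\mu(N(b))\le\theta^4.
\]
So the vertices $v$ with $\nu_k(N(v))>\theta^2$ have mass at most $\theta^2$. Obtain $W_k$ from $W_{k-1}$ by deleting these vertices and $N[A_k]$. This loses mass at most $\theta^2+5\eps\le\theta$, and completes step $k$.

For $i<j$ we have $B_j\subseteq W_i$, and therefore
\[
\sum_{b\in B_i}\nu_i(b)\,\nu_j(N(b))=\sum_{b\in B_j}\nu_j(b)\,\nu_i(N(b))\le\theta^2.
\]
So the vertices $b\in B_i$ with $\nu_j(N(b))>\theta$ have $\nu_i$-measure at most $\theta$. For all $i<j$, delete them from $B_i$ and delete their preimages from $C_i$. Finally, replace each $C_i$ by its intersection with $W_M$, and put $R=R_M$. Each $C_i$ loses mass at most $2M\theta\le\kappa/2$, and (L1)--(L4) hold.
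\end{proof}

A \emph{double claw} is a tree with four leaves and two adjacent vertices of degree three. The next proof adapts the method of Liebenau, Pilipczuk, Seymour, and Spirkl~\cite{LPSS} for finding caterpillars. Put $K=100^7$ and $\eta=3^{-2K-1}$.

\begin{lemma}\label{game}
Let $X_1,\dots,X_K,Y_1,\dots,Y_K$ be pairwise disjoint vertex sets, each with a probability measure. Suppose that:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item the neighbourhood of a vertex in one of the sets has measure at most $\eta$ in each of the others;
\item for all $i,j$, there is an edge between any subsets of $X_i$ and $Y_j$ of measure at least $\eta$.
\end{enumerate}
Then the union of these sets contains an induced double claw with at most one vertex in each set and with all leaves in $X=X_1\cup\dots\cup X_K$.
\end{lemma}

\begin{proof}
A \emph{leg} at $z$ is a path of positive length from $z$ to a vertex of $X$. For $j\in\{0,1,2\}$, a rooted tree has \emph{rank} $j$ if it consists of $j$ legs at the root, disjoint except at the root. It has \emph{rank} $3+j$ if it is obtained by joining the root of a tree of rank $j$ to the root of a disjoint tree of rank $2$, keeping the first root. We seek a tree of rank $5$.

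We maintain a collection of \emph{live} sets, which are subsets of distinct original sets. Each has a \emph{type} ($X$ or $Y$), a rank, and a \emph{store}. Stores lie in original sets that have no live subset, and no original set meets two stores. We require that:
\begin{itemize}[nosep]
\item after $m$ moves, every live set has measure at least $3^{-m}$;
\item the store of a live set is anticomplete to all other live sets and to their stores;
\item every vertex of a live set $Z$ is the root of an induced tree with the rank of $Z$, whose other vertices lie in the store of $Z$ and in distinct original sets.
\end{itemize}
Initially all $2K$ sets are live, with rank $0$ and empty stores.

A move \emph{spends} a live set $Z$ that has type $X$ or rank $2$. We make a move only when there is a live set of the opposite type and no other live set has rank $2$. Suppose that $m<2K$ moves have been made, and put $\lambda=3^{-m}\ge3\eta$. By (b), there is a minimal $S\subseteq Z$ such that $N(S)\cap Z'$ has measure at least $\lambda/3$ for some other live set $Z'$, the \emph{target}. By minimality and (a), $N(S)$ has measure at most $\lambda/3+\eta\le2\lambda/3$ in each live set other than $Z$. Replace $Z'$ by $Z'\cap N(S)$ and remove $N(S)$ from the other live sets. Add $S$ and the store of $Z$ to the store of $Z'$. The set $Z$ is no longer live.

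Every vertex of the new $Z'$ has a neighbour $z\in S$. If $Z$ has rank $2$ and $Z'$ has rank $0$ or $1$, then the tree at $z$ lets us raise the rank of $Z'$ to $3$. Otherwise we raise the rank of $Z'$ by one, using a new leg. This leg ends at $z$ if $z\in X$, and otherwise continues along a leg at $z$. All the requirements are preserved.

A \emph{round} spends a set of type $X$ and then, if the target now has rank $2$, spends the target. Suppose that rank $5$ never occurs. Then between rounds all ranks lie in $\{0,1,3,4\}$. Starting from $100n$ live sets of each type, play a \emph{phase} of $32n$ rounds, beginning each round with a set that has not been a target in this phase. A round involves at most three sets, so this is possible. Let $\Phi$ be the sum of $2^{\text{rank}}$ over the live sets that have been targets in this phase. A round with one move increases $\Phi$. So does a round with two moves, since it loses at most $2$ and gains at least $6$. At the end of the phase $\Phi\ge32n$, so at least $2n$ targets are live, and $n$ of these have the same type. Keep those $n$ and any $n$ live sets of the other type, and discard the rest.

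The minimum rank in one type has now increased, and in the other type it has not decreased. This can happen at most six times. But $K=100^7$ allows seven phases, a contradiction.
\end{proof}

\begin{lemma}\label{claw}
There are constants $L$ and $c_1>0$ with the following property. In Lemma~\ref{ladder}, suppose that $\theta\le c_1\kappa$. Let $I$ be a set of $L$ indices, let $C_i'\subseteq C_i$ have mass at least $\kappa/4$ for $i\in I$, and let $R'\subseteq R$ have mass at least $1/4$ on each side. Then $R'\cup\bigcup_{i\in I}(C_i'\cup\pi_i(C_i'))$ contains an induced double claw on at most $2K+4$ vertices, with at most one vertex in each $B_i$ and with all leaves in $\bigcup_{i\in I}B_i$.
\end{lemma}

\begin{proof}
Let $L$ be twice the four-colour Ramsey number of a clique on $2K$ vertices, and let $c_1=\eta^{2L^2+1}/8$. Keeping half of the indices and half of the mass of each set, we may assume by symmetry that all $C_i'$ lie in $V_1$. Write $B_i'=\pi_i(C_i')$, and update $B_i'$ whenever $C_i'$ changes.

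Consider the pairs $(B_i',B_j')$ and $(B_i',C_j')$ with $i\ne j$. Suppose that one of them is not anticomplete, but can be made so by shrinking $C_i'$ and $C_j'$ while keeping at least an $\eta$ fraction of the mass of each. Then do so, and repeat. This stops within $2L^2$ steps, so at the end $\mu(C_i')\ge\theta/\eta$. Give $C_i'$ the normalised measure $\mu$, and give $B_i'$ its image under $\pi_i$. Sets with different indices satisfy condition (a) of Lemma~\ref{game}, by (L4) and coherence. Each of the above pairs is anticomplete or satisfies condition (b).

Colour $i<j$ by the first of $(B_i',B_j')$, $(B_i',C_j')$, $(B_j',C_i')$ that is not anticomplete, using a fourth colour if there is none. Take a monochromatic set of $2K$ indices. For the first three colours, split it into its first $K$ and last $K$ indices. Lemma~\ref{game} applies, with the sets $B_i'$ from the appropriate half as $X_1,\dots,X_K$, and the sets $B_j'$ or $C_j'$ from the other half as $Y_1,\dots,Y_K$.

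For the fourth colour, let $X_1,\dots,X_K$ be $K$ of the sets $C_i'$ with indices in the monochromatic set. Let $Y_1,\dots,Y_K$ be disjoint subsets of $R'\cap V_2$ of mass at least $1/(8K)$, with normalised measures. Lemma~\ref{game} applies by coherence. Extend each leaf $y\in C_i'$ of the resulting tree by $\pi_i(y)$. By the colour and (L3), the tree remains induced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{network}]
Apply Lemma~\ref{ladder} with $M=Ln$. By choosing $c_0$ small, we may assume that $\theta$ is at most any required constant multiple of $M^{-3}$. We select $O(M^2)$ vertices, all in $R\cup\bigcup_i(B_i\cup C_i)$. Let $U$ denote the set selected so far. Call $y\in C_i$ \emph{free} if $y\notin N[U]$ and $\pi_i(y)$ has no neighbour in $U\setminus B_i$. By (L4), the free vertices of $C_i$ always have mass at least $\kappa/2-|U|(\eps+\theta)\ge\kappa/4$. Also $R\setminus N[U]$ has mass at least $1/4$ on each side.

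Split the indices into $n$ groups of size $L$. For each group in turn, select a double claw by applying Lemma~\ref{claw} to the free vertices and $R\setminus N[U]$. These double claws are pairwise anticomplete. Their middle edges are the bars, and the four paths from a bar to the leaves are its ports. For a port $x$, let $i(x)$ be the index such that its leaf lies in $B_{i(x)}$. Let $Q_x$ be the union of $A_{i(x)}$ and this path, excluding its end on the bar. The leaf is the only vertex of the double claws in $B_{i(x)}$. So by (L1) the sets $Q_x$ are connected and pairwise anticomplete, and the only end of a bar with a neighbour in $Q_x$ is the one carrying $x$.

Now take each pair of ports $x,x'$ on different bars in turn, and put $i=i(x)$ and $j=i(x')$. There are free vertices $y\in C_i$ and $y'\in C_j$ that are adjacent or have a common neighbour $w\in R\setminus N[U]$. Indeed, if the two sets of free vertices have mass at least $\eps$ on opposite sides, then an edge joins them. Otherwise both have mass at least $\eps$ on the same side, and the vertices of the other side that lack a neighbour in one of them have mass less than $2\eps$. Select the connected set $L_{xx'}$ consisting of $\pi_i(y),y,y',\pi_j(y')$, and $w$ if it is needed.

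The set $L_{xx'}$ has neighbours in $A_i$ and $A_j$, and is anticomplete to every other $A_k$. It is also anticomplete to all previously selected vertices outside $B_i\cup B_j$. Hence it is anticomplete to the bars, to $Q_z$ for $z\ne x,x'$, and to every $L_{zz'}$ with $\{z,z'\}\cap\{x,x'\}=\emptyset$. As the wire for $x,x'$, take a shortest path between the vertices carrying them with interior in $Q_x\cup L_{xx'}\cup Q_{x'}$.
\end{proof}

\section{Paths of prescribed length}\label{sec:length}

We have no control over the lengths of the wires in a network. The bars, however, have length exactly one, and this is enough.

\begin{lemma}\label{lengths}
Let $F$ be a bipartite graph with $f$ vertices and maximum degree at most three. A graph containing a $9f^2$-network has both of the following as induced subgraphs:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item an odd subdivision of $F$;
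\item an isolated vertex together with a subdivision of $F$ in which all paths have length $2$ modulo $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$m$-switch} is a set of bars and wires among them, using each port at most once, together with two unused ports whose vertices are joined within it by two induced paths of lengths incongruent modulo $m$. To build a subdivision of $F$ from switches, represent each vertex of $F$ by the end $u$ of a separate bar $uv$. Its edges can leave through the two ports of $u$ and, via $v$, through one port of $v$. Route every edge of $F$ by wires through its own switches. Then keep one path in each switch and delete the vertices that are not needed. One $2$-switch lets an edge have either parity. Two $3$-switches in series let it have any residue modulo $3$, because the sum of two $2$-element subsets of $\mathbb Z_3$ is $\mathbb Z_3$.

A \emph{triangle} consists of two bars $uv$ and $zz'$ and wires from $z$ to $u$ and to $v$, of lengths $a$ and $b$ say. It has an unused port at each of $u,v,z'$. There are induced paths from $z'$ to $u$ of lengths $a+1$ and $b+2$, and from $z'$ to $v$ of lengths $b+1$ and $a+2$. We cannot have both $a\equiv b+1$ and $b\equiv a+1$ modulo $3$, so every triangle gives a $3$-switch. This proves (ii), using one further bar for the isolated vertex.

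For (i), take a triangle for every vertex of $F$ and a bar $pp'$ for every edge of $F$. Wire the two ports of $p$ to the triangles of the two ends of the edge, using each of the three chosen ports of a triangle at most once. Call the resulting induced subgraph $Q$. It uses at most $4f$ bars.

Suppose that $Q$ is bipartite. In each triangle, $u$ and $v$ have different colours. Deleting the interior of the wire $zv$ leaves a tree with three branches from $u$, one of them trivial, leading to the three ports. Deleting the interior of $zu$ instead does the same for $v$. So we can choose every branch vertex in the colour class prescribed by the bipartition of $F$. Deleting the unused branches and the vertices $p'$ gives (i).

Suppose instead that $Q$ is not bipartite, and take an induced odd cycle. If it lies in one triangle, then $a+b$ is even and that triangle gives a $2$-switch. Otherwise the cycle passes through two of the vertices $p$. These are nonadjacent, so the two arcs between them, extended by the pendant vertices $p'$, give a $2$-switch.

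Repeat this construction on $|E(F)|\le3f/2$ disjoint sets of bars. Either (i) holds, or we obtain a $2$-switch for each edge of $F$ with at least $f$ bars to spare, and again (i) holds.
\end{proof}

\section{Linear degree-boundedness}\label{sec:proof}

Fix $F$ as in Lemma~\ref{cubic}. Put $n=81h^4$, $\eps=c_0n^{-12}$ and $\delta=\eps/18$, so that $1/\delta=h^{O(1)}$. By Lemmas~\ref{cubic}, \ref{complement} and~\ref{lengths},
\begin{equation}\label{either}
\text{if a graph or its complement contains an $n$-network, then it has $H$ as a pivot-minor.}
\end{equation}

\begin{lemma}\label{sparse}
Let $V_1,V_2$ be disjoint sets of at least $s/\delta$ vertices in a graph, with $e(V_i,V_j)\le\delta|V_i||V_j|$ for all $i,j\in\{1,2\}$. If there is an edge between any $s$ vertices of $V_1$ and any $s$ vertices of $V_2$, then the graph contains an $n$-network.
\end{lemma}

\begin{proof}
Delete from $V_1\cup V_2$ every vertex with more than $4\delta|V_j|$ neighbours in $V_j$ for some $j$. At least half of each set remains. In the graph induced on what remains, closed neighbourhoods have mass at most $8\delta+8\delta+2\delta=\eps$, and a subset of a side with mass at least $\eps$ has at least $s$ vertices. So Theorem~\ref{network} applies.
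\end{proof}

\begin{lemma}\label{pair}
Let $G$ be $K_{s,s}$-free with no pivot-minor $H$, and put $\xi=\delta/4$. There are no disjoint sets $X,Y$ of size at least $2s/\delta$ with
\[
e(X,X)\le\xi|X|^2,\qquad e(Y,Y)\le\xi|Y|^2,\qquad e(X,Y)\ge(1-\xi)|X||Y|.
\]
\end{lemma}

\begin{proof}
Suppose there are. Choose $x\in X$ and $y\in Y$ independently and uniformly, and put $V_1=(X\cap N(y))\setminus N[x]$ and $V_2=(Y\cap N(x))\setminus N[y]$. The expectation of
\[
\one[xy\notin E(G)]+\frac{|X\setminus V_1|}{|X|}+\frac{|Y\setminus V_2|}{|Y|}
\]
is at most $5\xi+\delta<1/2$. So for some edge $xy$ we have $|V_1|\ge|X|/2$ and $|V_2|\ge|Y|/2$. Pivoting $xy$ complements the adjacency between $V_1$ and $V_2$, and changes nothing inside either set. Since $G$ is $K_{s,s}$-free, the pivoted graph satisfies the hypotheses of Lemma~\ref{sparse}. This contradicts~\eqref{either}.
\end{proof}

As in~\cite{Davies}, we reach the sparse setting through R\"odl's theorem. We use the following quantitative form.

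\begin{theorem}[Fox and Sudakov~\cite{FS}]\label{fs}
For $0<\zeta<1/2$ there is $\rho\ge2^{-O(h\log^2(1/\zeta))}$ such that every graph $G$ with no induced copy of $H$ has an induced subgraph on at least $\rho|V(G)|$ vertices with edge density at most $\zeta$ or at least $1-\zeta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be $K_{s,s}$-free with no pivot-minor $H$. Put $\zeta=\delta/144$, take $\rho\le1$ from Theorem~\ref{fs}, and put $\tau=2s/(\rho\zeta)$.

Let $U$ be a set of at least $\tau/6$ vertices. Theorem~\ref{fs} gives a subset $U'\subseteq U$ with $|U'|\ge48s/\delta$. If $U'$ had edge density at least $1-\zeta$, then two nearly equal halves of $U'$ would satisfy the hypotheses of Lemma~\ref{sparse} in the complement of $G$, contrary to~\eqref{either}. So $e(U',U')\le\zeta|U'|^2$.

We claim that $G$ is $(1-\zeta,\tau)$-thin. Otherwise, take two sets violating this and keep at least a third of each so as to make them disjoint. This gives sets $X,Y$ of size at least $\tau/3$, with at most $9\zeta|X||Y|$ nonadjacent pairs between them. At least half of the vertices of $X$ have at most $18\zeta|Y|$ non-neighbours in $Y$. Apply the previous paragraph to these vertices to obtain $X'$. At least half of the vertices of $Y$ have at most $36\zeta|X'|$ non-neighbours in $X'$. Apply the previous paragraph to these to obtain $Y'$. As $36\zeta=\delta/4$, the pair $X',Y'$ contradicts Lemma~\ref{pair}. This proves the claim.

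Take $\gamma$ from Corollary~\ref{odd}. By Lemma~\ref{boost}, $G$ is $(\gamma,t)$-thin for $t=(2/(\gamma\zeta))^{10h}\tau$. Since $G$ has no induced odd subdivision of $H$, its average degree is less than $t/\gamma^2$. Both $1/\gamma$ and $1/\zeta$ are $h^{O(1)}$, so $t/\gamma^2\le2^{O(h\log^2h)}s$.
\end{proof}

\section{Binary matroids}\label{sec:matroid}

For bipartite graphs we replace Lemma~\ref{boost} and Theorem~\ref{fs} by a bound on the number of points in a binary matroid. Let $0\in Y\subseteq\mathbb F_2^m$, and let $r(Y)$ be the dimension of the span of $Y$. For nonzero $y\in Y$, let $Y/y$ be the image of $Y$ in the quotient by $\{0,y\}$. Then
\[
r(Y/y)=r(Y)-1,\qquad |Y/y|=|Y|-\tfrac12|Y\cap(Y+y)|.
\]
A \emph{minor} of $Y$ is obtained by such quotients and by taking subsets containing $0$. Its nonzero vectors represent a minor of the matroid represented by $Y\setminus\{0\}$. For fixed $h$, the growth rate theorem~\cite{GKW} gives a bound quadratic in $m$ in the next lemma, but we need to control the dependence on $h$.

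\begin{lemma}\label{points}
If $m\ge2$ and no minor of $Y$ is an $h$-dimensional vector space, then $|Y|\le4^hm^{O(1)}$.
\end{lemma}

\begin{proof}
Choose a minor $Y_1$ maximising $|Y_1|/(r(Y_1)+1)$. Then $|Y_1|\ge|Y|/(m+1)$. Comparing $Y_1$ with $Y_1/y$ gives $|Y_1\cap(Y_1+y)|\ge|Y_1|/m$ for all $y\in Y_1$. So $a+b=c+d$ has at least $|Y_1|^3/m^2$ solutions in $Y_1$. By the Balog--Szemer\'edi--Gowers theorem (see~\cite{TV}), some $A\subseteq Y_1$ has $|A|\ge m^{-O(1)}|Y_1|$ and $|A+A|\le m^{O(1)}|A|$. Gowers, Green, Manners, and Tao~\cite{GGMT} proved that a subset $A$ of a binary vector space with $|A+A|\le\lambda|A|$ is covered by at most $2\lambda^{12}$ cosets of a subspace of size at most $|A|$. Let $Y_2$ consist of $0$ and the elements of $A$ in the most popular coset. Then
\[
|Y|\le m^{O(1)}|Y_2|\le m^{O(1)}2^{r(Y_2)}\qquad\text{and}\qquad|Y_2|\ge m^{-O(1)}2^{r(Y_2)}.
\]

Choose a minor $Y_3$ of $Y_2$ maximising $|Y_3|(7/12)^{r(Y_3)}$, and put $r=r(Y_3)$. Then $(7/6)^r\ge m^{-O(1)}(7/6)^{r(Y_2)}$, so $r(Y_2)\le r+O(\log m)$. It remains to show that $r<2h$.

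Put $\phi(z)=|Y_3\setminus(Y_3+z)|/|Y_3|$. This function is subadditive, and comparing $Y_3$ with $Y_3/y$ gives $\phi(y)\le1/6$ for $y\in Y_3$. If $\phi(z)<1$, then $z\in Y_3+Y_3$, and so $\phi(z)\le1/3$. Adding one element of $Y_3$ at a time, we see that $\phi\le1/3$ on the whole span of $Y_3$. Since $\sum_z|Y_3\cap(Y_3+z)|=|Y_3|^2$, it follows that $|Y_3|\ge\frac23 2^r$.

Let $Z$ be the complement of $Y_3$ in its span, so $|Y_3|\ge2|Z|$. Suppose that $Z\ne\emptyset$. As $\sum_{y\ne0}|Z\cap(Z+y)|=|Z|(|Z|-1)$, some nonzero $y\in Y_3$ has $|Z\cap(Z+y)|\le|Z|/2$. Passing to $Y_3/y$ divides the size of the complement by at least four and preserves the inequality $|Y_3|\ge2|Z|$. After at most $\lceil r/2\rceil$ such steps we reach a vector space of dimension at least $\lfloor r/2\rfloor$. Hence $r<2h$.
\end{proof}

A \emph{fundamental graph} of a binary matroid is the bipartite graph with biadjacency matrix $D$, for a representation $[I\,|\,D]$ of the matroid. A fundamental graph of a minor is a pivot-minor of each fundamental graph of the original matroid~\cite{Oum}.

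\begin{proof}[Proof of Theorem~\ref{bip}]
Let $G$ be bipartite and $K_{s,s}$-free with no pivot-minor $H$. Choose a bipartition $(P,Q)$ of $H$ with no isolated vertex in $Q$. In $\mathbb F_2^{V(H)}$, take the unit vectors and the vectors $e_v+\sum_{u\in N(v)}e_u$ for $v\in Q$. Contracting the $e_v$ with $v\in Q$ gives a matroid with fundamental graph $H$. So Lemma~\ref{points} shows that, on any $m\ge2$ vertices of one side of $G$, the vertices of the other side have at most $4^hm^{O(1)}$ distinct neighbourhoods.

Take $\gamma$ from Corollary~\ref{odd} and $\xi$ from Lemma~\ref{pair}. Put $\alpha=\gamma\xi/4$ and $T=2^{ch}$, where $c$ is a large absolute integer. For a subset $X$ of one side, there are no $T$ vertices whose neighbourhoods in $X$ pairwise differ in more than $\alpha|X|$ vertices. Otherwise, $m=\lceil2\alpha^{-1}\ln T\rceil\le ch^{O(1)}$ random vertices of $X$ would distinguish them all with positive probability. This would give $T\le4^hm^{O(1)}$, which is false for large $c$.

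By Corollary~\ref{odd}, it suffices to show that $G$ is $(\gamma,t)$-thin for $t=16Ts/(\gamma^2\delta)$. Suppose not. Then there are sets $X,Y$ on opposite sides, of size at least $\gamma t/2$, with $e(X,Y)>\gamma|X||Y|/2$. At least $\gamma|Y|/4$ vertices of $Y$ have at least $\gamma|X|/4$ neighbours in $X$. Among these, take a maximal set whose neighbourhoods in $X$ pairwise differ in more than $\alpha|X|$ vertices. It has fewer than $T$ members. So it has a member $y$ for which there is a set $Y'\subseteq Y$ of at least $\gamma|Y|/(4T)$ vertices, each with at most $\alpha|X|$ non-neighbours in $X'=N(y)\cap X$. The sets $X',Y'$ are stable, both have size at least $2s/\delta$, and $\alpha|X|\le\xi|X'|$. This contradicts Lemma~\ref{pair}.
\end{proof}

For the lower bound, recall that the \emph{cut-rank} of a vertex set is the binary rank of the adjacency matrix between the set and its complement. Taking pivot-minors does not increase the maximum cut-rank~\cite{Oum}.

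\begin{proposition}\label{lower}
Let $H$ be the path on $h\ge6$ vertices. If, for every $s$, all $K_{s,s}$-free bipartite graphs with no pivot-minor $H$ have average degree at most $Cs$, then $C\ge2^{(h-9)/8}$.
\end{proposition}

\begin{proof}
Each colour class of $H$ has cut-rank $\lfloor h/2\rfloor$. Let $r$ be the largest integer with $2r<\lfloor h/2\rfloor$, so $r\ge(h-5)/4$ and $r\ge1$. Take two copies of $\mathbb F_2^r\setminus\{0\}$, and join $x$ in the first to $y$ in the second when $x\cdot y=1$. This graph is $2^{r-1}$-regular. If $X$ is complete to $Y$, both are nonempty, and $Y$ spans a space of dimension $j$, then $|X|\le2^{r-j}$ and $|Y|\le2^{j-1}$.

Replace each vertex by $m$ nonadjacent twins. The adjacency matrix has rank at most $2r$, so $H$ is not a pivot-minor. The graph is $2^{r-1}m$-regular, and it is $K_{s,s}$-free whenever $s>2^{(r-1)/2}m$. Letting $m\to\infty$ gives $C\ge2^{(r-1)/2}$.
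\end{proof}

\section{Open problems}\label{sec:open}

We have not been able to close the gap between Theorem~\ref{main} and Proposition~\ref{lower}.

\begin{problem}
Does Theorem~\ref{main} hold with the bound $2^{O(h)}s$?
\end{problem}

The logarithms come only from Lemma~\ref{boost} and Theorem~\ref{fs}. An extension of the neighbourhood bound of Section~\ref{sec:matroid} to all graphs would replace both.

\begin{problem}
Let $G$ be any graph with no pivot-minor $H$, and let $X$ be a set of $m\ge2$ vertices. Are there at most $2^{O(h)}m^{O(1)}$ distinct sets $N(v)\cap X$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CDH} R.~Campbell, J.~Davies, and R.~Hickingbotham, \emph{Binary matroids and degree-boundedness for pivot-minors}, arXiv:2507.23182.

\bibitem{CSSS} M.~Chudnovsky, A.~Scott, P.~Seymour, and S.~Spirkl, \emph{Pure pairs. II. All subdivisions of a graph}, Combinatorica 41 (2021), 379--405.

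\bibitem{Davies} J.~Davies, \emph{Pivot-minors and the Erd\H{o}s--Hajnal conjecture}, J. Combin. Theory Ser. B 173 (2025), 257--278.

\bibitem{DM} X.~Du and R.~McCarty, \emph{A survey of degree-boundedness}, European J. Combin. (2024), 104092.

\bibitem{FNP} J.~Fox, R.~Nenadov, and H.~T. Pham, \emph{The largest subgraph without a forbidden induced subgraph}, preprint (2024).

\bibitem{FS} J.~Fox and B.~Sudakov, \emph{Induced Ramsey-type theorems}, Adv. Math. 219 (2008), 1771--1800.

\bibitem{GKW} J.~Geelen, J.~P.~S. Kung, and G.~Whittle, \emph{Growth rates of minor-closed classes of matroids}, J. Combin. Theory Ser. B 99 (2009), 420--427.

\bibitem{GH} A.~Gir\~ao and Z.~Hunter, \emph{Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree}, Int. Math. Res. Not. (2025), rnaf025.

\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. 201 (2025), 515--549.

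\bibitem{Hunter} Z.~Hunter, \emph{Induced subdivisions of certain length}, in preparation, as reported in~\cite{CDH}.

\bibitem{HMST1} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, \emph{K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families}, J. Combin. Theory Ser. B 172 (2025), 168--197.

\bibitem{HMST2} Z.~Hunter, A.~Milojevi\'c, B.~Sudakov, and I.~Tomon, \emph{$C_4$-free subgraphs of high degree with geometric applications}, arXiv:2506.23942.

\bibitem{LPSS} A.~Liebenau, M.~Pilipczuk, P.~Seymour, and S.~Spirkl, \emph{Caterpillars in Erd\H{o}s--Hajnal}, J. Combin. Theory Ser. B 136 (2019), 33--43.

\bibitem{Mader} W.~Mader, \emph{Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte}, Abh. Math. Sem. Univ. Hamburg 37 (1972), 86--97.

\bibitem{Oum} S.~Oum, \emph{Rank-width and vertex-minors}, J. Combin. Theory Ser. B 95 (2005), 79--100.

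\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\bibitem{TW} R.~Thomas and P.~Wollan, \emph{An improved linear edge bound for graph linkages}, European J. Combin. 26 (2005), 309--324.

\bibitem{Tomon} I.~Tomon, \emph{Independent sets in degree-bounded graphs}, arXiv:2611.41156.

\end{thebibliography}
\end{document}
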